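\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}{\dim_{\mathcal H}}
\title[Lower and upper local dimensions on carpets]{Lower and upper local dimension spectra for Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We find the Hausdorff dimension of every level set of the lower and of the upper local dimension of a Bernoulli measure on a Bedford-McMullen carpet, with no separation assumption. The spectrum of Jordan and Rams is recovered as the minimum of these two spectra. Each of them typically exceeds it on one side of the maximum, and the lower one can change when the rows of the carpet are permuted.
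\end{abstract}
\maketitle

\section{Introduction}

A measure has a lower and an upper local dimension at every point of its support, but a local dimension only where the two agree. This gives three multifractal spectra. For a strongly separated self-similar measure they are all the same function $f$. Moreover, by the work of Olsen and Winter \cite{OW}, the points with lower local dimension $a$ and upper local dimension $b$ then form a set of dimension $\min\{f(a),f(b)\}$.

For Bernoulli measures on Bedford-McMullen carpets, the work known to us concerns the points where the local dimension exists. King \cite{K} found the spectrum of these points under a separation condition. His result was carried over to sponges by Olsen \cite{O} and to Gibbs measures by Barral and Mensi \cite{BM}; see also \cite{BF}. Jordan and Rams \cite{JR} proved that in the plane King's formula needs no separation, while Bhouri and Selmi \cite{BS} give three-dimensional examples where separation cannot be dropped. Packing dimensions of the same level sets are studied in \cite{R,JR2}.

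In this paper we drop the requirement that the limit exists, and compute the lower and upper spectra for every digit set allowed in \cite{JR} and every exponent. One half of each spectrum is King's function, as the method of \cite{JR} already suggests. The other halves are new and behave differently. They typically lie strictly above King's function and approach their maximum to fourth order. Separation also matters again: the lower spectrum can be larger than its symbolic counterpart, and we find the exact correction. We also compute the dimension of the set where both local dimensions are prescribed, under a condition weaker than those of \cite{K,BM}. Without that condition our formula for this joint spectrum can fail, and we do not determine its value in that case.

The proofs use digit frequencies that vary with the scale, together with counting by types. These tools come from earlier work on self-affine sets, in particular \cite{P,DS,BR,Ko,BK}. What we add is an analysis of which contacts between neighbouring approximate squares can increase the dimension. For the lower spectrum only one kind can.

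\section{Statement of results}

Fix integers $2\le m<n$ and a digit set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$. The digit $(i,j)$ lies in row $i$ and column $j$. As in \cite{JR}, we assume that $D$ lies neither in a single row nor in a single column. Let $\Lambda$ be the attractor of the maps $T_{ij}(x,y)=((x+j)/n,(y+i)/m)$, $(i,j)\in D$, and let $\mu=\sum p_{ij}\,\mu\circ T_{ij}^{-1}$ be the self-affine probability measure with weights $p_{ij}>0$. Row $i$ has $N_i$ digits and weight $q_i=\sum_jp_{ij}$. Sums and extrema over $i$ run over non-empty rows. Throughout, $\log$ is taken to base $m$, $\sigma=\log m/\log n$, and $\hd\emptyset=\sup\emptyset=-\infty$.

Let $\underline d_\mu(x)$ and $\overline d_\mu(x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. We study the sets
\[
\underline X_\alpha=\{x\in\Lambda:\underline d_\mu(x)=\alpha\},\qquad
\overline X_\alpha=\{x\in\Lambda:\overline d_\mu(x)=\alpha\},
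\]
together with $X_{a,b}=\underline X_a\cap\overline X_b$ and $X_\alpha=X_{\alpha,\alpha}$. Put $\gamma_i(t)=\sum_jp_{ij}^t$ and
\[
\beta(t)=\log\sum_iq_i^{(1-\sigma)t}\gamma_i(t)^\sigma,\qquad f(\alpha)=\inf_{t\in\R}(\alpha t+\beta(t)).
\]
Let $\alpha_{\min}$ and $\alpha_{\max}$ be the extreme values of $-\sigma\log p_{ij}-(1-\sigma)\log q_i$. The theorem of \cite{JR} says that $\hd X_\alpha=f(\alpha)$ on $(\alpha_{\min},\alpha_{\max})$. The maximum of $f$ is attained at $\alpha_0=-\beta'(0)$. It equals $\beta(0)$, which is $\hd\Lambda$ by \cite{B,M}.

Let $\PP$ be the set of probability vectors on $D$. For $P\in\PP$ write $P_i=\sum_jP_{ij}$ and
\begin{align*}
h(P)&=-\sum P_i\log P_i,& g(P)&=-\sum P_{ij}\log(P_{ij}/P_i),\\
\phi(P)&=-\sum P_i\log q_i,& \psi(P)&=-\sum P_{ij}\log(p_{ij}/q_i).
\end{align*}
The entropies $h,g$ are continuous and concave, and $\phi,\psi$ are linear. A \emph{profile} is a measurable map $\nu:(0,\infty)\to\PP$. For real $k>0$ set
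\begin{align*}
E_\nu(k)&=\frac1k\Big(\int_0^kh(\nu(s))\,ds+\int_0^{\sigma k}g(\nu(s))\,ds\Big),\qquad \EE(\nu)=\inf_{k>0}E_\nu(k),\\
L_\nu(k)&=\frac1k\Big(\int_0^k\phi(\nu(s))\,ds+\int_0^{\sigma k}\psi(\nu(s))\,ds\Big).
\end{align*}
Informally, if the digits near position $s$ have frequencies $\nu(s)$, then there are $m^{kE_\nu(k)}$ possible squares of side $m^{-k}$, each of measure $m^{-kL_\nu(k)}$.

We say that the \emph{rows touch} if rows $0$ and $m-1$ are non-empty and some two consecutive rows are non-empty. In that case let $\rho\in\{0,m-1\}$ be the row with more digits, or a row of larger weight if $N_0=N_{m-1}$. Let $\bar\rho=m-1-\rho$, let $U\in\PP$ be uniform on row $\rho$, and put
\[
\Delta=\max\{0,\log(q_{\bar\rho}/q_\rho)\}.
\]
If the rows do not touch, put $\Delta=0$. Thus $\Delta>0$ exactly when the rows touch and $(N_0-N_{m-1})(q_0-q_{m-1})<0$. Let $\Theta=[\sigma,1]$ if $\Delta>0$, and $\Theta=\{1\}$ otherwise. Let $\NN_\theta$ be the set of profiles equal to $U$ on $(\theta,1]$, so that $\NN_1$ contains all profiles. Define
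\begin{align*}
F_-(\alpha)&=\sup\{\EE(\nu):\theta\in\Theta,\ \nu\in\NN_\theta,\ L_\nu(1)-(1-\theta)\Delta\le\alpha\},\\
F_+(\alpha)&=\sup\{\EE(\nu):L_\nu(1)\ge\alpha\}.
\end{align*}

These functions can also be written with Legendre transforms. For $w,w'\ge0$ let $\Psi(w,w',t,t')=\max_{\PP}(wh+w'g-t\phi-t'\psi)$. For $w,w'>0$, Gibbs' inequality, applied within each row and then to the rows, gives
\[
\Psi(w,w',t,t')=w\log\sum_iq_i^{t/w}\Big(\sum_j(p_{ij}/q_i)^{t'/w'}\Big)^{w'/w}.
\]
Let $W$ be the set of non-increasing probability densities on $(0,\infty)$ taking finitely many values. Put
\begin{multline*}
B_\theta(t)=\inf_{w\in W}\Big\{\int_{(0,\infty)\setminus(\theta,1]}\Psi\big(w(s),w(s/\sigma),t\one_{s\le1},t\one_{s\le\sigma}\big)\,ds\\
+\int_\theta^1\big(w(s/\sigma)\log N_\rho+t\log q_{\bar\rho}\big)\,ds\Big\},
\end{multline*}
where the last integral is absent if $\theta=1$. Our main result is the following.

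\begin{theorem}\label{main}
For every $\alpha\in\R$,
\[
\hd\underline X_\alpha=\begin{cases}F_-(\alpha),&\alpha\le\alpha_0,\\ f(\alpha),&\alpha\ge\alpha_0,\end{cases}
\qquad
\hd\overline X_\alpha=\begin{cases}f(\alpha),&\alpha\le\alpha_0,\\ F_+(\alpha),&\alpha\ge\alpha_0,\end{cases}
\]
and $\hd X_\alpha=\min\{\hd\underline X_\alpha,\hd\overline X_\alpha\}=f(\alpha)$. Moreover
\begin{equation}\label{dual}
F_-(\alpha)=\sup_{\theta\in\Theta}\,\inf_{t\ge0}(\alpha t+B_\theta(t)),\qquad F_+(\alpha)=\inf_{t\le0}(\alpha t+B_1(t)).
\end{equation}
\end{theorem}

In particular the ranges of $\underline d_\mu$ and $\overline d_\mu$ on $\Lambda$ are, respectively,
\begin{gather*}
[-\sigma\log\max p_{ij}-(1-\sigma)\log\max q_i,\ \alpha_{\max}],\\
[\alpha_{\min},\ -\sigma\log\min p_{ij}-(1-\sigma)\log\min q_i].
\end{gather*}
To prescribe both local dimensions, put
\[
G_{a,b}(\alpha)=\sup\{\EE(\nu):L_\nu(1)=\alpha,\ a\le L_\nu(k)\le b\text{ for all }k>0\}.
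\]

\begin{theorem}\label{joint}
For all $a\le b$ we have $\hd X_{a,b}\ge\min\{G_{a,b}(a),G_{a,b}(b)\}$. Equality holds if $a=b$ or $a\ge\alpha_0$. It holds for all $a\le b$ under the following condition:
\begin{itemize}
\item[(H)] the rows do not touch, or $(q_0-q_{m-1})(\gamma_0(t)-\gamma_{m-1}(t))\ge0$ for all $t\ge0$.
\end{itemize}
\end{theorem}

King's separation condition implies (H). So do the conditions of \cite{BM}, namely that row $0$ or row $m-1$ is empty, or that $\gamma_0=\gamma_{m-1}$.

Write $F=F_-$ on $(-\infty,\alpha_0]$ and $F=F_+$ on $(\alpha_0,\infty)$. The next result compares $F$ with $f$.

\begin{theorem}\label{shape}
Suppose that the non-empty rows do not all have the same number of digits, and that the weights are not of the form $p_{ij}=cN_i^\tau$ with constants $c,\tau$. Then
\begin{enumerate}
\item $F(\alpha)>f(\alpha)$ for all but finitely many $\alpha\in(\alpha_{\min},\alpha_{\max})$;
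\item near $\alpha_0$, the difference $\hd\Lambda-F(\alpha)$ lies between two positive multiples of $(\alpha-\alpha_0)^4$.
\end{enumerate}
\end{theorem}

By contrast, since $\beta$ is smooth, $\hd\Lambda-f(\alpha)$ is at least a positive multiple of $(\alpha-\alpha_0)^2$ near $\alpha_0$. Finally, the correction involving $\Delta$ cannot be omitted.

\begin{theorem}\label{example}
There are two such measures, differing only by a permutation of the rows, whose spectra $\alpha\mapsto\hd\underline X_\alpha$ are different. For one of them the inequality in Theorem \ref{joint} is strict for some $a<b$.
\end{theorem}

The lower bounds in Theorems \ref{main} and \ref{joint} are proved in Section \ref{lb} and the upper bounds in Section \ref{ub}. Section \ref{sh} contains the proofs of \eqref{dual} and of Theorems \ref{shape} and \ref{example}.

\section{Symbolic coding and the lower bounds}\label{lb}

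Let $\Sigma=D^\N$. For $\omega=((i_r,j_r))_{r\ge1}\in\Sigma$ put $\Pi\omega=\sum_r(j_rn^{-r},i_rm^{-r})$, so that $\Pi\Sigma=\Lambda$. For $k\in\N$ write $l=\lfloor\sigma k\rfloor$. An \emph{approximate square} of level $k$ is a closed cell of the $n^{-l}\times m^{-k}$ grid in $[0,1]^2$. It is specified by row digits $i_1,\dots,i_k$ and column digits $j_1,\dots,j_l$. We denote by $R_k(\omega)$ the one specified by $\omega$. The marginals of $\mu$ have no atoms, so the squares of positive measure are exactly the $R_k(\omega)$, and
\begin{equation}\label{mass}
\mu(R_k(\omega))=\prod_{r\le l}p_{i_rj_r}\prod_{l<r\le k}q_{i_r}.
\end{equation}

A \emph{neighbour} of $R_k(\omega)$ is a level $k$ square of positive measure which meets it, possibly $R_k(\omega)$ itself. Let $m^{-kM_k(\omega)}$ be the largest measure of a neighbour. With $x=\Pi\omega$ we have
\[
\tfrac19\,\mu(B(x,m^{-k}))\le m^{-kM_k(\omega)}\le\mu(B(x,4nm^{-k})),
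\]
and hence
\begin{equation}\label{ball}
\underline d_\mu(\Pi\omega)=\liminf_kM_k(\omega),\qquad \overline d_\mu(\Pi\omega)=\limsup_kM_k(\omega).
\end{equation}

The row digits of a neighbour are obtained from $i_1\dots i_k$ by adding $0$ or $\pm1$ in base $m$. If they change, there is a \emph{carry position} $u\le k$ with the following properties. The digits before $u$ are unchanged, and $i_u$ changes by $\pm1$. The digits after $u$ all change from $m-1$ to $0$, or all from $0$ to $m-1$. We put $u=k$ if the row digits do not change. Note that $u<k$ is possible only if the rows touch, and that $u\ge r$ whenever $r<k$ and $i_r\ne i_{r+1}$. The column digits behave in the same way, with $n,l$ in place of $m,k$.

We next record a version for profiles of the calculation behind the upper bounds of McMullen \cite{M} and King \cite{K}. Fix $t\in\R$ and let
\[
P^t_{ij}=m^{-\beta(t)}p_{ij}^tq_i^{(1-\sigma)t}\gamma_i(t)^{\sigma-1},\qquad y_t(P)=\sum_iP_i\log(\gamma_i(t)/q_i^t).
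\]
Consider the relative entropies
\[
K_1(P)=\sum P_i\log\frac{P_i}{P^t_i}\ge0,\qquad K_2(P)=\sum P_{ij}\log\frac{P_{ij}/P_i}{P^t_{ij}/P^t_i}\ge0.
\]

\begin{lemma}\label{identity}
For a profile $\nu$ put
\[
Y(k)=\frac1k\int_0^ky_t(\nu),\qquad C(k)=\frac1k\Big(\int_0^kK_1(\nu)+\int_0^{\sigma k}K_2(\nu)\Big).
\]
Then
\[
E_\nu(k)-tL_\nu(k)=\beta(t)+\sigma\big(Y(\sigma k)-Y(k)\big)-C(k).
\]
\end{lemma}
\begin{proof}
Substituting the definition of $P^t$ gives
\begin{equation}\label{pointwise}
h-t\phi=\beta(t)-\sigma y_t-K_1,\qquad g-t\psi=y_t-K_2.
\end{equation}
Integrate the first identity over $(0,k]$ and the second over $(0,\sigma k]$.
\end{proof}

We regard $P\in\PP$ as a constant profile, so that $E_P$ and $L_P$ are numbers. By the lemma, $\beta(t)=\max_P(E_P-tL_P)$, and $P^t$ is the only maximiser. Legendre duality gives
\[
f(\alpha)=\max\{E_P:P\in\PP,\ L_P=\alpha\}.
\]
The vector $\kappa=P^0$ has $L_\kappa=\alpha_0$ and $E_\kappa=\hd\Lambda$, and $f(\alpha)<f(\alpha_0)$ for $\alpha\neq\alpha_0$.

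For $a\le b$ let $c(a,b)$ be the point of $[a,b]$ nearest to $\alpha_0$. As $\beta$ is convex, the infimum defining $f(\alpha)$ can be restricted to $t\ge0$ when $\alpha\le\alpha_0$, and to $t\le0$ when $\alpha\ge\alpha_0$. Therefore
\begin{equation}\label{nearest}
\inf_t\big(\beta(t)+\max\{ta,tb\}\big)=f(c(a,b)).
\end{equation}
Applying Lemma \ref{identity} at scales $k$ where $Y(k)$ is close to $\sup Y$, we obtain
\begin{equation}\label{stationary}
a\le L_\nu(k)\le b\ \text{ for all }k\quad\Longrightarrow\quad\EE(\nu)\le f(c(a,b))\le E_\kappa .
\end{equation}

All the lower bounds come from one construction. For $\theta\in\Theta$ and $\nu\in\NN_\theta$ write
\[
L^\theta_\nu(k)=L_\nu(k)-\Delta(1-\theta/k)\one_{(\theta,1]}(k).
\]

\begin{prop}\label{construct}
Let $P\in\PP$, $\theta\in\Theta$, $\nu^-\in\NN_\theta$ and $\nu^+\in\NN_1$. Let $a$ and $b$ be the infimum and supremum of the set
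\[
\{L_P\}\cup\{L^\theta_{\nu^-}(k):k>0\}\cup\{L_{\nu^+}(k):k>0\}.
\]
Then $\hd X_{a,b}\ge e:=\min\{E_P,\EE(\nu^-),\EE(\nu^+)\}$.
\end{prop}
\begin{proof}
We first join dilated copies of $\nu^\pm$ into one profile. For $z\in\N$ let $k_z=\exp(3z^2)$ and
\[
\chi_z(s)=\max\big\{0,\min\{1,\,2-|\ln(s/k_z)|/z\}\big\}.
\]
The supports of these functions are disjoint, and on the logarithmic scale the gaps between them tend to infinity. Let $\nu_z=\nu^-$ for odd $z$ and $\nu_z=\nu^+$ for even $z$, and put
\[
\xi(s)=P+\sum_z\chi_z(s)\big(\nu_z(s/k_z)-P\big).
\]
Given $k$, let $z$ minimise $|\ln(k/k_z)|$. For fixed $\epsilon>0$ and large $k$, the other cut-off functions vanish on $[\epsilon k,k]$, and $\chi_z$ varies there by at most $|\ln\epsilon|/z$. The interval $(0,\epsilon k)$ contributes $O(\epsilon)$ to $E_\xi(k)$ and $L_\xi(k)$. Concavity of $h,g$ and linearity of $\phi,\psi$ therefore give, as $k\to\infty$,
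\begin{equation}\label{glue}
\begin{split}
E_\xi(k)&\ge e-o(1),\\
L_\xi(k)&=\chi_z(k)L_{\nu_z}(k/k_z)+(1-\chi_z(k))L_P+o(1).
\end{split}
\end{equation}

Choose the digits of $\omega$ independently, the $r$th with law $\xi_r=\int_{r-1}^r\xi$. We overwrite a few of them in order to control the neighbours.

If $\theta<1$, then for each large odd $z$ let $S_z=\N\cap(\theta k_z,k_z]$, $u_z=\min S_z$ and $v_z=1+\max S_z$. The digits strictly between $u_z$ and $v_z$ lie in row $\rho$. At $v_z$ put a digit outside row $\rho$. At $u_z$ put a digit from a row $i$ such that row $i+1$ (if $\rho=m-1$) or row $i-1$ (if $\rho=0$) is non-empty. This is possible since the rows touch. If $\theta=1$ there are no sets $S_z$.

Next consider each pair of positions $\{r^2,r^2+1\}$ containing no $u_z$ or $v_z$. If the pair lies in some $S_z$, put there two different digits of row $\rho$; these exist because $\Delta>0$ forces $N_\rho>N_{\bar\rho}\ge1$. Otherwise put there two digits which differ in both row and column; these exist by the assumption on $D$.

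Only $O(\sqrt k)$ of the first $k$ digits have been overwritten. By \eqref{mass} and the strong law of large numbers, almost surely
\[
-\log\mu(R_k(\omega))=kL_\xi(k)+o(k).
\]
The column digits of any neighbour differ from those of $\omega$ in $O(\sqrt k)$ places. The same is true of the row digits, except when $k\in S_z$ and the carry position is $u_z$. Such a neighbour exists for every $k\in S_z$, since $l\le\theta k_z<u_z$. By \eqref{mass} its measure is $\mu(R_k(\omega))\,m^{\Delta(k-u_z)+O(\sqrt k)}$. Together with \eqref{glue} this gives
\[
M_k(\omega)=\chi_z(k)\widetilde L_z(k/k_z)+(1-\chi_z(k))L_P+o(1),
\]
where $\widetilde L_z=L^\theta_{\nu^-}$ for odd $z$ and $\widetilde L_z=L_{\nu^+}$ for even $z$. Both functions are left-continuous, so each of their values is a limit point of $M_k(\omega)$, along $k=\lfloor sk_z\rfloor$ for a fixed $s$. So is $L_P$, along the gaps. By \eqref{ball}, $\Pi\omega\in X_{a,b}$ almost surely.

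Let $\eta$ be the law of $\omega$. The quantity $-\log\eta\{\omega':R_k(\omega')=R_k(\omega)\}$ is a sum over the first $k$ row digits plus a sum over the first $l$ column digits, conditioned on their rows. Each sum has independent terms with bounded variances. Away from the overwritten positions the means are $h(\xi_r)$ and $g(\xi_r)$. By the strong law, Jensen's inequality and \eqref{glue}, the quantity is almost surely at least $ke-o(k)$. Restrict $\eta$ to a set of positive measure on which this holds uniformly. A set of diameter less than $m^{-k}$ meets at most four squares of level $k$, so the mass distribution principle gives $\hd X_{a,b}\ge e$.
\end{proof}

Taking $\theta=1$ and $\nu^\pm=P$ gives $\hd X_\alpha\ge f(\alpha)$, and so the same bound for $\underline X_\alpha$ and $\overline X_\alpha$.

Let $\alpha\le\alpha_0$, and let $\nu\in\NN_\theta$ satisfy $L^\theta_\nu(1)\le\alpha$. Deform the pair $(\theta,\nu)$ by first increasing $\theta$ to $1$ and then moving $\nu$ along the line segment to $\kappa$. By concavity and \eqref{stationary}, $\EE$ never falls below its initial value. The number $\inf_kL^\theta_\nu(k)$ moves continuously from a value at most $\alpha$ to $\alpha_0$, so at some moment it equals $\alpha$. Apply Proposition \ref{construct} to the pair reached at that moment, with $P=\nu^+=\kappa$. We obtain, for the original $\nu$,
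\begin{equation}\label{someb}
\hd X_{\alpha,b}\ge\EE(\nu)\quad\text{for some }b\ge\alpha_0.
\end{equation}
Hence $\hd\underline X_\alpha\ge F_-(\alpha)$. For $\alpha\ge\alpha_0$ the same argument, with $\theta=1$ and $\sup_kL_\nu(k)$, gives $\hd\overline X_\alpha\ge F_+(\alpha)$.

Finally let $\nu^-$ and $\nu^+$ be admissible for $G_{a,b}(a)$ and $G_{a,b}(b)$. By \eqref{stationary} there is $P$ with $L_P=c(a,b)$ and $E_P\ge\EE(\nu^\pm)$. Proposition \ref{construct} with $\theta=1$ gives the inequality in Theorem \ref{joint}.

\section{Upper bounds}\label{ub}

Call the intervals $((r-1)^2,r^2]$, $r\in\N$, \emph{blocks}. For $\omega\in\Sigma$ let $\nu_\omega$ be the profile which on each block equals the frequency vector of the digits of $\omega$ in that block. Put
\[
e(\omega)=\liminf_{k\to\infty}E_{\nu_\omega}(k).
\]
Rounding $k$ changes $E_\nu(k)$ and $L_\nu(k)$ by $O(1/k)$, so in such limits it does not matter whether $k$ is an integer.

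\begin{lemma}\label{count}
For every $Z\subseteq\Sigma$ we have $\hd\Pi Z\le\sup_{\omega\in Z}e(\omega)$.
\end{lemma}
\begin{proof}
There are at most $(k+1)^{|D|\sqrt k}=m^{o(k)}$ possible lists of frequency vectors for the blocks inside $(0,k]$. On a block $I$ with frequency vector $P$ there are at most $m^{|I|(h(P)+g(P))}$ words, and at most $m^{|I|h(P)}$ words of row digits. Use the first bound for blocks inside $(0,l]$ and the second for blocks inside $(l,k]$. This leaves $O(\sqrt k)$ positions. So at most $m^{kd+o(k)}$ squares are of the form $R_k(\omega)$ with $E_{\nu_\omega}(k)<d$. If $d>\sup_Ze$, each point of $\Pi Z$ lies in such a square for infinitely many $k$. Hence $\hd\Pi Z\le d$.
\end{proof}

We will pass to limits of profiles, identified when equal almost everywhere. They form a convex, compact and metrisable set in the weak-$*$ topology of $L^\infty((0,\infty),\R^D)$, and each $\NN_\theta$ is a closed convex subset. The map $\nu\mapsto L_\nu(k)$ is continuous. The map $\nu\mapsto E_\nu(k)$ is upper semicontinuous. Indeed, by Jensen's inequality and Lebesgue's differentiation theorem, $\int_0^kh(\nu)$ is the infimum of the continuous functions $\sum_I|I|\,h(|I|^{-1}\int_I\nu)$ over finite partitions of $(0,k]$ into intervals, and likewise for $g$. Also, the \emph{dilate} $s\mapsto\nu(ks)$ has functions $s\mapsto E_\nu(ks)$ and $s\mapsto L_\nu(ks)$.

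The main step is the following.

\begin{prop}\label{key}
Suppose that $\Pi\omega\in X_{a,b}$, and let $e=e(\omega)$.
\begin{enumerate}
\item $e\le f(c(a,b))$.
\item There is a profile $\nu^+$ with $\EE(\nu^+)\ge e$, $\inf_kL_{\nu^+}(k)\ge a$ and $L_{\nu^+}(1)\ge b$.
\item There are $\theta\in\Theta$ and $\nu^-\in\NN_\theta$ with $\EE(\nu^-)\ge e$ and $L^\theta_{\nu^-}(1)\le a$.
\item Under \textup{(H)} there is a profile $\nu^-$ with $\EE(\nu^-)\ge e$, $\sup_kL_{\nu^-}(k)\le b$ and $L_{\nu^-}(1)\le a$.
\end{enumerate}
\end{prop}

We first deduce the upper bounds. By Lemma \ref{count}, parts (3) and (2) give $\hd\underline X_\alpha\le F_-(\alpha)$ and $\hd\overline X_\alpha\le F_+(\alpha)$. We have $c(a,b)=a$ for $a\ge\alpha_0$ and $c(a,b)=b$ for $b\le\alpha_0$, so part (1) gives the remaining upper bounds in Theorem \ref{main}.

For Theorem \ref{joint}, part (1) provides $P$ with $L_P=c(a,b)$ and $E_P\ge e$. Some convex combination $\nu$ of $\nu^+$ and $P$ has $\sup_kL_\nu(k)=b$. It also has $L_\nu\ge a$ and $\EE(\nu)\ge e$. Take a limit of its dilates by scales $k$ along which $L_\nu(k)\to b$. This limit shows that $e\le G_{a,b}(b)$. Under (H), the same argument with part (4) shows that $e\le G_{a,b}(a)$. If $a=b$ or $a\ge\alpha_0$, then $L_P=a$, and $P$ itself shows that $e\le G_{a,b}(a)$. Lemma \ref{count} now gives the equality in Theorem \ref{joint}.

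\subsection*{Proof of Proposition \ref{key}}
For each $k\in\N$ choose $\omega^k\in\Sigma$ such that $R_k(\omega^k)$ is a neighbour of $R_k(\omega)$ of largest measure. Write $\nu=\nu_\omega$, $\nu_k=\nu_{\omega^k}$ and $M_k=M_k(\omega)$. By \eqref{mass},
\begin{equation}\label{compare}
M_k=L_{\nu_k}(k)+o(1)\le L_\nu(k)+o(1).
\end{equation}

Discard the blocks containing $l$, $\sigma k$, $k$ or one of the two carry positions. Their total length is $O(\sqrt k)$, and we ignore them in the pointwise comparisons below. On any other block in $(0,k]$, the row digits of $\omega^k$ either agree with those of $\omega$ or are obtained by a \emph{row flip}. By this we mean that a constant word of $0$s is replaced by a constant word of $(m-1)$s, or conversely. On the blocks in $(0,\sigma k]$ the same holds for the column digits, with \emph{column flips} between $0$ and $n-1$. Flips only relabel digits, so
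\begin{equation}\label{same}
h(\nu_k)=h(\nu)\ \text{ on }(0,k],\qquad g(\nu_k)=g(\nu)\ \text{ on }(0,\sigma k].
\end{equation}

\emph{Part (1).} Here we use the idea of \cite{JR} of choosing scales at the ends of runs of equal row digits. Fix $t$, and let $A_k(\omega)$ be the average of $\log(\gamma_{i_r}(t)/q_{i_r}^t)$ over $r\le k$. Lemma \ref{identity} for $\nu_k$, with \eqref{compare} and \eqref{same}, gives
\[
E_\nu(k)\le\beta(t)+tM_k+\sigma\big(A_l(\omega^k)-A_k(\omega^k)\big)+o(1).
\]
By \eqref{ball} and \eqref{nearest} it suffices to show that
\[
\liminf_k\big(A_l(\omega^k)-A_k(\omega^k)\big)\le0.
\]
If the row digits of $\omega$ are eventually constant, then all but boundedly many of the first $k$ row digits of $\omega^k$ are equal, and the difference tends to $0$.

Otherwise there are infinitely many $k$ with $i_k\ne i_{k+1}$, and $A_k(\omega)$ is monotone between consecutive ones. Since $A_{k+1}(\omega)-A_k(\omega)\to0$, the upper limit of $A_k(\omega)$ is approached along a sequence of $k$ with $i_{k-1}\ne i_k$. For these $k$ the row carry position is at least $k-1$. So the difference equals $A_l(\omega)-A_k(\omega)+o(1)$, which is at most $o(1)$.

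\emph{Part (2).} Let $\nu^+$ be a limit of the dilates of $\nu$ by scales $k\to\infty$ along which $M_k\to b$. The claims follow from \eqref{ball}, \eqref{compare} and semicontinuity.

\emph{Part (3).} We adopt the digits of the heavy neighbour up to position $\sigma k$, which costs no entropy at any scale. Let $u$ be the row carry position of $R_k(\omega^k)$ and let $v=\max\{u,\sigma k\}$. Define
\[
\xi_k=\begin{cases}\nu_k&\text{on }(0,\sigma k],\\ U&\text{on }(v,k],\\ \nu&\text{elsewhere.}\end{cases}
\]
The interval $(v,k]$ is empty unless the rows touch. On it, each of $\nu$ and $\nu_k$ is carried by one of the rows $0$, $m-1$. Hence on $(v,k]$
\[
h(\nu)=0=h(U),\qquad g(\nu)\le\log N_\rho=g(U),\qquad \phi(\nu_k)\ge\phi(U)-\Delta.
\]
On $(\sigma k,v]$ we have $\phi(\nu_k)=\phi(\nu)$. Using \eqref{same} and \eqref{compare} we get, for every fixed $s>0$,
\[
E_{\xi_k}(sk)\ge E_\nu(sk)-o(1),\qquad L_{\xi_k}(k)-(1-v/k)\Delta\le M_k+o(1).
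\]
Pass to a sequence of $k$ along which $M_k\to a$, $v/k\to\theta\in[\sigma,1]$, and the dilates of $\xi_k$ by $k$ converge to some $\nu^-$. If $\Delta>0$, then $\theta$ and $\nu^-$ are as required. If $\Delta=0$, replace $\theta$ by $1$.

\emph{Part (4).} We construct one profile $\hat\nu$ which is at least as good as every $\nu_k$. On each block consider the words over $D$ obtained from the word of $\omega$ by no flip, one flip or both flips, where row flips are allowed only if the rows touch. Let $\hat\nu$ be the frequency vector of one which minimises $\phi+\psi$. Recall that $(\phi+\psi)(P)=-\sum P_{ij}\log p_{ij}$.

If the rows touch and $q_0\ne q_{m-1}$, we make one more change. By symmetry suppose that $q_0>q_{m-1}$, so that $\gamma_0\ge\gamma_{m-1}$ on $[0,\infty)$ by (H). Gibbs' inequality and Legendre duality give
\[
\max\{g(P):P\text{ carried by row }i,\ (\phi+\psi)(P)\le d\}=\inf_{t\ge0}(td+\log\gamma_i(t)).
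\]
So a vector carried by row $m-1$ can be replaced by one carried by row $0$ without decreasing $g$ or increasing $\phi+\psi$. Do this on every block where $\hat\nu$ is carried by row $m-1$.

In all cases $E_{\hat\nu}\ge E_\nu$. Moreover $(\phi+\psi)(\hat\nu)\le(\phi+\psi)(\nu_k)$ on $(0,\sigma k]$. We also have $\phi(\hat\nu)\le\phi(\nu_k)$ on $(\sigma k,k]$: on a block where a row flip can occur, $\hat\nu$ is carried by a row of weight $\max\{q_0,q_{m-1}\}$, and on the other blocks the row frequencies agree. Hence $L_{\hat\nu}(k)\le M_k+o(1)$. Let $\nu^-$ be a limit of the dilates of $\hat\nu$ by scales $k\to\infty$ along which $M_k\to a$. It has the required properties. \qed

\section{Shape of the spectra}\label{sh}

\subsection*{Proof of \eqref{dual}}
We use Fan's minimax theorem \cite{F}. It says that $\sup_K\inf_T\Phi=\inf_T\sup_K\Phi$ if $K$ is compact and convex, $T$ is convex, and $\Phi:K\times T\to\R$ is concave and upper semicontinuous in the first variable and convex in the second. Take $K=\NN_\theta$, $T=W\times[0,\infty)$ and
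\[
\Phi(\nu;w,t)=\int_0^\infty\big(w(s)h(\nu(s))+w(s/\sigma)g(\nu(s))\big)\,ds+t\big(\alpha-L^\theta_\nu(1)\big).
\]
The set $W$ is the convex hull of the densities $k^{-1}\one_{(0,k]}$, for which the integral is $E_\nu(k)$. So the theorem applies, and $\inf_T\Phi$ is $\EE(\nu)$ if $L^\theta_\nu(1)\le\alpha$ and $-\infty$ otherwise. For fixed $(w,t)$ the supremum over $\nu$ is taken pointwise. It equals $\alpha t$ plus the expression in braces in the definition of $B_\theta(t)$. This proves the first formula. The second follows in the same way with $\theta=1$ and $t\le0$. Theorem \ref{main} is now proved. \qed

\subsection*{Proof of Theorem \ref{shape}}
Let $V=\{\zeta\in\R^D:\sum\zeta_{ij}=0\}$, and extend $\phi,\psi,y_t$ linearly to $\R^D$. Since $y_0(\zeta)=\sum\zeta_{ij}\log N_i$, the hypothesis says that $y_0$ and $\phi+\psi$ are linearly independent on $V$.

\emph{Part (1).} Let $\alpha\in(\alpha_{\min},\alpha_{\max})$, $\alpha\ne\alpha_0$, and let $t$ be the slope of a supporting line to $f$ at $\alpha$. Then $L_{P^t}=\alpha$, $E_{P^t}=f(\alpha)$ and $t(\alpha_0-\alpha)>0$. If $N_i\ne N_{i'}$, then $\gamma_i(t)/q_i^t-\gamma_{i'}(t)/q_{i'}^t$ is a non-zero real exponential sum in $t$, so it has finitely many real zeros. After excluding finitely many $\alpha$, we may therefore assume that $y_t\neq0$ on $V$.

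Let $h',g'$ be the derivatives of $h,g$ at $P^t$, as functionals on $V$. We claim that there is a step function $\zeta:(0,\infty)\to V$ such that $y_t(\zeta)=0$ on $(0,\sigma]$, $y_t(\zeta)<0$ on $(\sigma,1]$, and
\begin{equation}\label{balance}
h'(\zeta(s))+\sigma g'(\zeta(\sigma s))=0\quad\text{for all }s>0.
\end{equation}

Suppose first that the weights, and hence $P^t$, are non-constant on some row. Then there is $\zeta_1$ with zero row sums and $g'(\zeta_1)=1$. It satisfies $h'(\zeta_1)=y_t(\zeta_1)=0$. So we can choose $\zeta_0\in V$ with $y_t(\zeta_0)<0$ and $g'(\zeta_0)=0$. Take
\[
\zeta=\zeta_0\one_{(\sigma,1]}-\sigma^{-1}h'(\zeta_0)\,\zeta_1\one_{(\sigma^2,\sigma]}.
\]

Otherwise $p_{ij}=q_i/N_i$. Then $g'=\psi=y_0$ and $y_t=(1-t)y_0$, while $h'=t\phi-\sigma y_t$ by \eqref{pointwise}. As $t\ne0$, the functionals $h'$ and $g'$ are independent. Choose $\zeta_0$ with $h'(\zeta_0)=0$ and $y_t(\zeta_0)<0$, and $\zeta_1$ with $h'(\zeta_1)=1$ and $g'(\zeta_1)=0$. Take
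\[
\zeta=\zeta_0\one_{(\sigma,1]}-\sigma g'(\zeta_0)\,\zeta_1\one_{(1,1/\sigma]}.
\]
This proves the claim.

Let $\nu=P^t+\epsilon\zeta$ with $\epsilon>0$ small. By \eqref{balance}, $E_\nu(k)=f(\alpha)+O(\epsilon^2)$ uniformly in $k$. Lemma \ref{identity} at $k=1$ then gives $tL_\nu(1)=t\alpha-c_0\epsilon+O(\epsilon^2)$ with $c_0>0$. Fix $\tau>0$ with $\tau t(\alpha_0-\alpha)<c_0$, and put $\tilde\nu=(1-\tau\epsilon)\nu+\tau\epsilon\kappa$. For small $\epsilon$ we have $tL_{\tilde\nu}(1)<t\alpha$, so $\tilde\nu$ is admissible for $F(\alpha)$. By concavity,
\[
\EE(\tilde\nu)\ge f(\alpha)+\tau\epsilon\big(f(\alpha_0)-f(\alpha)\big)-O(\epsilon^2)>f(\alpha).
\]

\emph{Part (2).} Use Lemma \ref{identity} with $t=0$, subtracting the constant $y_0(\kappa)$ from $Y$:
\begin{equation}\label{zero}
E_\nu(k)=\hd\Lambda+\sigma\big(Y(\sigma k)-Y(k)\big)-C(k).
\end{equation}
Choose $\zeta_0,\zeta_1\in V$ with $y_0(\zeta_0)=0$, $(\phi+\psi)(\zeta_0)=1$ and $y_0(\zeta_1)=1$. For a constant $A>0$ and small $\epsilon$ of either sign let
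\[
\nu=\kappa+\epsilon\zeta_0\one_{(\sigma^2,\sigma]}+A\epsilon^2\zeta_1\one_{(0,\sigma^3]}.
\]
Then $Y(k)=A\epsilon^2\min\{1,\sigma^3/k\}$. So $\sigma(Y(\sigma k)-Y(k))$ is non-negative, and equals $A\epsilon^2\sigma^3(1-\sigma)/k$ for $k\ge\sigma^2$. Since $K_1$ and $K_2$ vanish to second order at $\kappa$,
\[
C(k)\le c_1\big(A^2\epsilon^4+\epsilon^2k^{-1}\one_{k>\sigma^2}\big)
\]
for small $\epsilon$, with $c_1$ independent of $A$. Taking $A=c_1/(\sigma^3(1-\sigma))$ gives $\EE(\nu)\ge\hd\Lambda-c_1A^2\epsilon^4$. On the other hand $L_\nu(1)=\alpha_0+\sigma(1-\sigma)\epsilon+O(\epsilon^2)$. Hence $\hd\Lambda-F(\alpha)=O((\alpha-\alpha_0)^4)$.

Conversely, let $\theta\in\Theta$, $\nu\in\NN_\theta$ and $\delta=\hd\Lambda-\EE(\nu)\in[0,2]$. The inequalities of Pinsker and Cauchy-Schwarz give $C(k)\ge c_2Y(k)^2$, with $c_2>0$ independent of $\nu$. We have $|Y|\le\log n$, and we may take $c_2$ so small that $J(y)=y+(c_2y^2-\delta)/\sigma$ is increasing for $|y|\le\log n$. By \eqref{zero}, $Y(\sigma k)\ge J(Y(k))$ for all $k$. Hence both $y=\sup Y$ and $y=\inf Y$ satisfy $y\ge J(y)$, that is, $c_2y^2\le\delta$. So $Y=O(\sqrt\delta)$, and \eqref{zero} gives $C(1)=O(\sqrt\delta)$. Now
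\[
L_\nu(1)=\int_0^\sigma(\phi+\psi)(\nu)+\int_\sigma^1\phi(\nu),\quad C(1)=\int_0^\sigma(K_1+K_2)(\nu)+\int_\sigma^1K_1(\nu).
\]
The same two inequalities therefore give $L_\nu(1)-\alpha_0=O(\sqrt{C(1)})$. If $\theta<1$, we also have $(1-\theta)K_1(U)\le C(1)$ with $K_1(U)>0$. Thus $L^\theta_\nu(1)-\alpha_0=O(\delta^{1/4})$. If $\nu$ is admissible for $F(\alpha)$, then $|\alpha-\alpha_0|\le|L^\theta_\nu(1)-\alpha_0|$, and so $(\alpha-\alpha_0)^4=O(\delta)$. \qed

\subsection*{Proof of Theorem \ref{example}}
Take $m=3$ and $n=81$, so that $\sigma=1/4$. One row is full, and its $81$ digits share equally the weight $q'=(1+2\cdot3^{24})^{-1}$. Each of the other two rows has a single digit, of weight $q''=3^{24}q'$. Put $d=-\log q''$ and $\alpha=d+25/3$.

For a profile $\nu$ let $\lambda(s)$ be the mass that $\nu(s)$ gives to the full row, and let $\bar\lambda(k)=\frac1k\int_0^k\lambda$. Then $\phi=d+24\lambda$, $\psi=4\lambda$, $h\le1$ and $g\le4\lambda$. Hence
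\[
L_\nu(1)=d+24\bar\lambda(1)+\bar\lambda(1/4),\qquad E_\nu(k)\le1+\bar\lambda(k/4).
\]
The vector $\kappa$ has $\lambda=3/5$, so $\alpha<\alpha_0=d+15$. If $L_\nu(1)\le\alpha$ then $\inf\bar\lambda\le1/3$, so
\begin{equation}\label{fourthirds}
L_\nu(1)\le\alpha\quad\Longrightarrow\quad\EE(\nu)\le4/3.
\end{equation}
Let $Q(\lambda)\in\PP$ spread mass $\lambda$ evenly over the full row and give $(1-\lambda)/2$ to each other digit. It has $g=4\lambda$ and $h=1-O((\lambda-\frac13)^2)$.

If the full row is the middle one, then $\Delta=0$. Theorem \ref{main}, \eqref{fourthirds} and the constant profile $Q(1/3)$ give $\hd\underline X_\alpha=4/3$.

If the full row is row $0$, then $\rho=0$, $\Delta=24$ and $U=Q(1)$. For small $\epsilon>0$ let $\theta=1-\epsilon$ and $\nu(s)=Q(\lambda(s))$, where
\[
\lambda=1\ \text{ on }(\theta,1],\qquad \lambda=\frac13+\frac{\epsilon}{25}+\epsilon\one_{(0,1/4]}\ \text{ elsewhere}.
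\]
The interval $(\theta,1]$ occupies a proportion at most $\epsilon\min\{1,1/k\}$ of $(0,k]$, while
\[
\bar\lambda(k/4)\ge\frac13+\frac\epsilon{25}+\epsilon\min\{1,1/k\}.
\]
So $\EE(\nu)\ge\frac43+\frac\epsilon{25}-O(\epsilon^2)>\frac43$. Moreover
\begin{align*}
L^\theta_\nu(1)&=d+24\int_0^\theta\lambda+\bar\lambda(1/4)\\
&\le d+24\Big(\frac{1-\epsilon}3+\frac\epsilon{25}+\frac\epsilon4\Big)+\frac13+\frac\epsilon{25}+\epsilon=\alpha.
\end{align*}
By \eqref{someb} there is $b>\alpha$ with $\hd\underline X_\alpha\ge\hd X_{\alpha,b}>4/3$. By \eqref{fourthirds}, $G_{\alpha,b}(\alpha)\le4/3$, so the inequality in Theorem \ref{joint} is strict. \qed

\end{document}
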